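\documentclass[12pt, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{definition}{\bf Definition}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{Random Access without Listening: Throughput, Stability and Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies random access over the collision channel when a transmitter learns only whether its own transmissions were recovered or collided. Transmitters may share a clock and common randomness, and their retransmission rules are arbitrary. For Poisson arrivals, the maximum throughput of such protocols is shown to equal their maximum stable throughput, and to be less than $0.3972$. This is within $8\%$ of the ALOHA throughput $1/e$, and is below the throughput $0.4016$ of a free access tree algorithm. Consequently, listening to the channel strictly increases the capacity of random access. For $K$ buffered users with distinct identities and equal arrival rates, the same bound marks a change in delay scaling. The mean backlog can be bounded independently of $K$ at any load below $1/e$, while every protocol without listening has a mean backlog of order at least $K$ at any load above $0.3972$.
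\end{abstract}

\section{Introduction}
\label{SectionI}

The constant $1/e$ is both the throughput of slotted ALOHA \cite{Gallager85} and the limiting sum capacity of the collision channel without feedback \cite{Massey85}. In \cite{Luo09}, Luo and Ephremides gave a coding theoretic foundation to packet models of this kind. They showed that a receiver can reliably return either the transmitted messages or a collision report, without knowing the communication rates in advance. They then asked how their achievable region relates to the throughput, stability and capacity of random access, and how users should make their decisions at the MAC layer. We take up these questions for a large user population. How much traffic can be carried by users who act only on the receiver's verdicts about their own packets?

When the verdicts are heard by everyone, $1/e$ is not the limit. Splitting algorithms are stable for Poisson arrivals of rate up to $0.487$ \cite{Gallager85}. A tree algorithm with three-way splitting and free access, in which a user listens only while it holds a packet, reaches $0.4016$ \cite{Mathys85}. Tsybakov and Likhanov showed that no algorithm using idle, success and collision feedback exceeds $0.568$ \cite{Tsybakov87}.

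Less is known when users do not listen. For Poisson arrivals, Aldous proved that binary exponential backoff is unstable at every rate \cite{Aldous87}, and Goldberg and Lapinskas recently extended this to all backoff protocols \cite{Goldberg26}. Goldberg, Jerrum, Kannan and Paterson obtained the upper bound $0.531$ for acknowledgment-based protocols \cite{Goldberg04}. With a common clock, on the other hand, Goldberg, MacKenzie, Paterson and Srinivasan achieved a finite mean delay at every rate below $1/e$ \cite{Goldberg00}. A clock allows colliding packets to follow elaborate prearranged plans, including plans that imitate a tree algorithm. Both $0.531$ and $0.568$ exceed the throughput of the best known listening algorithm. To our knowledge, it has therefore remained open whether listening offers any gain in throughput once a clock is available.

In this paper, we show that it does. Every protocol without listening has throughput less than $0.3972$. We also show that throughput and stability define the same capacity in this model. For $K$ buffered users, we prove that exceeding the bound forces a backlog linear in $K$, even if the users have identities and unlimited memory. A linear lower bound on delay was obtained by Raghavan and Upfal for a restricted class of protocols \cite{Raghavan98}. We do not determine whether the capacity is exactly $1/e$, although we prove that $1/e$ is the exact maximum throughput when each packet has one retransmission.

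The converse rests on three observations. First, without listening, adding a packet to the system can only enlarge the set of packets transmitted in any slot. Second, a random set that grows in this way cannot be a singleton too often. The inequality we use for this purpose is a version of Gladkov's strengthening of the Harris inequality \cite{Gladkov24}, and it gives the bound $\sqrt2-1\approx 0.414$. Third, every delivered packet must at some point make a first attempt in a slot that is not almost always jammed. Slots carrying such attempts obey a smaller bound, which brings the constant below that of the tree algorithm.

Section \ref{SectionII} presents the model and the results for Poisson arrivals. Section \ref{SectionIII} treats buffered users. Examples and open questions follow in Sections \ref{SectionIV} and \ref{SectionV}.

\section{Random Access without Listening -- The Infinite Population Case}
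\label{SectionII}

Time is slotted. If exactly one packet is transmitted in a slot, the packet is delivered and leaves the system. If two or more are transmitted, none is delivered. At the end of the slot, the users who transmitted learn which of the two cases occurred. Other users learn nothing. In this section, packets arrive as a Poisson process of rate $\lambda$ per slot, each at a new user.

\subsection{Protocols and Frame Designs}

Until its packet is delivered, every report that a user receives is a collision report. The user can therefore list in advance all the slots in which it would transmit. This makes the following definition fully general.

\begin{definition}\label{Definition1} ({\bf protocol without listening})
A protocol assigns to each packet a \emph{schedule}, which is a set of slots following its arrival. The schedule is a measurable function of the arrival time, of private randomness, and of common randomness independent of the arrivals. The packet is transmitted in every slot of its schedule until it is delivered.
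\end{definition}

Given the common randomness, the numbers of packets having the various schedules within the first $T$ slots are independent Poisson variables. This leads to the next definition.

\begin{definition}\label{Definition2} ({\bf frame design})
A frame design of length $T$ is a family $x=(x_\sigma)$ of nonnegative numbers indexed by the nonempty sets $\sigma\subseteq\{1,\dots,T\}$. Independently for each $\sigma$, a Poisson number of packets with mean $x_\sigma$ follow schedule $\sigma$. Let $D(x)$ be the expected number of delivered packets. We define
\begin{equation}
C=\sup_{T,\,x}\frac{D(x)}{T}.
\end{equation}
\end{definition}

Note that a frame design may offer any load, and may abandon any fraction of its packets.

\subsection{Throughput and Stability}

Throughout the paper, we write
\begin{equation}
c=\sqrt2-1,\qquad \gamma=0.043,\qquad \bar C=\frac{c}{1+\gamma}<0.3972 .
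\end{equation}
Our main result is the following.

\begin{theorem}\label{Theorem1}
In every frame design, each slot delivers a packet with probability at most $c$. Furthermore,
\begin{equation}
\frac1e\le C\le \bar C .
\end{equation}
\end{theorem}

The proof of Theorem \ref{Theorem1} is given in Appendix \ref{ProofTheorem1}.

The next theorem shows that $C$ is also the stability threshold. Let $Q(t)$ be the number of waiting packets at the end of slot $t$, in a system that starts empty.

\begin{theorem}\label{Theorem2}
If $\lambda<C$, there exists a protocol without listening such that $\sup_t E[Q(t)]<\infty$. If $\lambda>C$, every protocol without listening satisfies $E[Q(t)]\ge(\lambda-C)t$ for all $t$.
\end{theorem}

The proof of Theorem \ref{Theorem2} is given in Appendix \ref{ProofTheorem2}. Its achievability part combines an arbitrary frame design with a tree of retransmission windows, an idea taken from \cite{Goldberg00}.

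According to the two theorems, at every arrival rate between $0.3972$ and $0.487$, the system can be stabilized by users who listen, while its mean backlog grows linearly under every protocol for users who do not.

\section{Random Access without Listening -- Buffered Users}
\label{SectionIII}

Consider now $K$ users with infinite buffers, initially empty. In each slot, user $i$ receives a packet with probability $\lambda_i$, independently over users and slots. Let $\lambda=\sum_i\lambda_i$ and $\rho=\max_i\lambda_i$. A user with a nonempty buffer may transmit one of its packets. Its decision may depend on its identity, on the slot number, on the arrival rates, on private and common randomness, and on the entire history of its own arrivals and reports. Let $Q(t)$ be the total backlog.

With identities and a clock, time division is stable for every $\lambda<1$. The limitation found in Section \ref{SectionII} therefore appears as a limitation on backlog.

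\begin{theorem}\label{Theorem3}
If $\lambda<C$, there exists a protocol for which $\sup_tE[Q(t)]$ is bounded by a constant depending only on $\lambda$.

If $\lambda=\bar C+\epsilon\le1$ with $\epsilon>0$, then every protocol satisfies
\begin{equation}
\liminf_{n\to\infty}\frac1n\sum_{t=1}^{n}E[Q(t)]\ \ge\ \frac{\epsilon}{4}\left\lfloor\frac{\epsilon}{10\rho}\right\rfloor .
\label{BacklogBound}
\end{equation}
\end{theorem}

The proof of Theorem \ref{Theorem3} is given in Appendix \ref{ProofTheorem3}.

For equal rates, $\rho\le 1/K$, so the right hand side of (\ref{BacklogBound}) grows linearly in $K$. By Little's law, the mean delay of a stable protocol then grows at least linearly as well. Above $\bar C$, no protocol without listening improves on the order of the delay of round robin time division.

\section{Simple Examples}
\label{SectionIV}

{\bf Example 1:} \quad A frame design of length one with load $x$ has throughput $xe^{-x}$. This is slotted ALOHA, and $x=1$ gives the lower bound in Theorem \ref{Theorem1}.

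{\bf Example 2:} \quad Let $T=3$, and give load $x$ to each of the schedules $\{1,2\}$ and $\{1,3\}$. This is one step of a binary tree algorithm. For small $x$, given a collision in slot $1$, slot $2$ delivers a packet with probability close to $1/2$. A listening algorithm spends slots $2$ and $3$ only in that case. Without listening, they are spent in every case, and each delivers a packet with probability $xe^{-x}(1-e^{-x})<1/e$.

One may hope to recover this loss by letting many different collisions, together with new packets, share the retransmission slots. The following result shows that no such arrangement with a single retransmission improves on ALOHA.

\begin{proposition}\label{Proposition1}
In a frame design whose schedules have at most two elements, each slot delivers a packet with probability at most $1/e$.
\end{proposition}

Proposition \ref{Proposition1} is proved in Appendix \ref{ProofProposition1}.

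\section{Further Discussions}
\label{SectionV}

We conjecture that $C=1/e$. The proof of Proposition \ref{Proposition1} uses the fact that, given the packets not scheduled in a slot, a retransmission in that slot can always be attributed to at most one other packet. With longer schedules, several packets may be needed jointly, and the argument does not apply.

The conjecture is related to a problem in extremal set theory. Split the arrivals at random into $k$ equal classes, and consider the $k$ events that a given slot delivers a packet of a given class. A configuration in one of these events never contains a configuration in another. Such families are called cross-Sperner systems \cite{Behague23}. If $k$ equally likely events of this kind always had total probability at most $(1-1/k)^{k-1}$, then $C=1/e$ would follow.

Our results concern arbitrary protocols for many light users. They do not settle the separate question, discussed in \cite{Luo06}, of whether the stability region of ALOHA with fixed transmission probabilities equals its throughput region for every finite number of users.

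\section{Conclusion}
\label{SectionVI}

We showed that users who see only the outcomes of their own transmissions cannot achieve a throughput of $0.3972$ on the collision channel with Poisson arrivals, whatever their retransmission rule. In this model, throughput and stability have a common threshold, and ALOHA is within $8\%$ of it. A finite population can exceed the bound only at the price of a backlog proportional to its size. Most of the gain of splitting algorithms over ALOHA is therefore due to listening, and cannot be replaced by planning.

\appendix

\subsection{Proof of Theorem \ref{Theorem1}}
\label{ProofTheorem1}

We prove a more general statement, which is also needed for Theorem \ref{Theorem3}. Consider $n$ \emph{sources} with independent states $\xi_1,\dots,\xi_n$. Each source is either absent, or is present with one packet and a schedule in $\{1,\dots,T\}$. The states need not be identically distributed. Let $R_t(\xi)$ be the set of sources that transmit in slot $t$, and let $D$ be the expected number of deliveries.

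\begin{proposition}\label{Proposition2}
Assume that each source is present with probability at most $q<1$. Then $\Pr\{|R_t|=1\}\le c+2q$ for every $t$, and $D\le(\bar C+4q)T$.
\end{proposition}

To obtain Theorem \ref{Theorem1}, let each of $n$ sources have schedule $\sigma$ with probability $x_\sigma/n$. As $n\to\infty$, the schedule counts converge in distribution to those of the frame design, and $q\to0$. The outcome of each slot is a function of these counts, so the upper bounds pass to the limit. The lower bound is given by Example 1.

We prove Proposition \ref{Proposition2} in five steps.

{\bf Step 1 (Monotonicity):} \quad Compare a run of the system with a second run in which further transmissions, chosen in any manner, are added. We claim that an original packet waiting at a given time in the first run is also waiting at that time in the second. Assume this at the beginning of slot $t$, and consider a packet still waiting after slot $t$ in the first run. Either $t$ is not in its schedule, or another waiting original packet has $t$ in its schedule. The same alternative holds in the second run. The claim follows by induction.

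Call a map $\xi\mapsto R(\xi)$ a \emph{monotone selection} if $R(\xi)$ is a set of present sources, and if making an absent source present never removes an element from it. By the claim, $R_t$ is a monotone selection.

{\bf Step 2 (A variance inequality):} \quad Let $R$ be a monotone selection, and let $p_0,p_1,p_2$ be the probabilities of $|R|=0$, $|R|=1$ and $|R|\ge2$. We show that
\begin{equation}
p_1^2\le 2p_0p_2+2qp_1 .
\label{Quadratic}
\end{equation}
For sources with two states, this follows from the inequality of \cite{Gladkov24}. Since different schedules of one source are not comparable, we give a direct proof.

Let $\xi^{(i)}$ be $\xi$ with source $i$ made absent. For a function $f$, put
\[
\delta_if=E\big[f(\xi)-f(\xi^{(i)})\,\big|\,\xi_1,\dots,\xi_i\big].
\]
The $i$th increment of the martingale $E[f|\xi_1,\dots,\xi_i]$ equals $\delta_if-E[\delta_if|\xi_1,\dots,\xi_{i-1}]$. Since $\delta_if$ vanishes when source $i$ is absent, the Cauchy--Schwarz inequality gives
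\[
\big(E[\delta_if|\xi_1,\dots,\xi_{i-1}]\big)^2\le q\,E[(\delta_if)^2|\xi_1,\dots,\xi_{i-1}] .
\]
Therefore,
\begin{equation}
(1-q)\sum_iE[(\delta_if)^2]\le\Var f\le\sum_iE[(\delta_if)^2].
\label{VarianceSandwich}
\end{equation}

Let $U$, $V$ and $I_j$ be the indicators of $|R|\ge1$, $|R|\ge2$ and $R=\{j\}$. Fix $i$ and condition on $\xi_1,\dots,\xi_i$. Let $u_j$ be the conditional probability that $R(\xi^{(i)})=\emptyset$ and $R(\xi)=\{j\}$. Let $v_j$ be the conditional probability that $R(\xi^{(i)})=\{j\}$ and $|R(\xi)|\ge2$. Because $R(\xi^{(i)})\subseteq R(\xi)$, these are the only ways in which $I_j$ can change. Hence $\delta_iI_j=u_j-v_j$. We also have $\sum_ju_j\le\delta_iU$ and $\sum_jv_j\le\delta_iV$. It follows that
\begin{equation}
\sum_j(\delta_iI_j)^2\le\sum_ju_j^2+\sum_jv_j^2\le(\delta_iU)^2+(\delta_iV)^2 .
\end{equation}
Taking expectations, summing over $i$ and using (\ref{VarianceSandwich}), we get
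\[
(1-q)\sum_j\Var I_j\le\Var U+\Var V .
\]
Since $E[I_j]\le q$, we have $\sum_j\Var I_j\ge(1-q)p_1$. Consequently,
\[
(1-q)^2p_1\le p_0(1-p_0)+p_2(1-p_2)=2p_0p_2+p_1(1-p_1),
\]
which implies (\ref{Quadratic}).

We will use (\ref{Quadratic}) in a linear form. Define
\[
h(x)=\begin{cases}\sqrt{1+(1-x)^2}-(1-x), & 0\le x\le1,\\ x, & x\ge1.\end{cases}
\]
We claim that
\begin{equation}
xp_0+p_1\le h(x)+2q\qquad\mbox{for all }x\ge0 .
\label{Linear}
\end{equation}
This is immediate for $x\ge1$. For $x<1$, let $z=\max\{p_1-2q,0\}$, so that $z^2\le2p_0p_2$ by (\ref{Quadratic}). Let $a=\sqrt{1+(1-x)^2}-x$. Then $a>0$, $x(1+a)+a^2/2=1$, and $1/(1+a)=h(x)$. The inequality of arithmetic and geometric means gives $az\le a^2p_0/2+p_2$. Hence
\[
(1+a)(xp_0+z)\le p_0+z+p_2\le1,
\]
and (\ref{Linear}) follows. Since $h(0)=c$, the case $x=0$ proves the first claim of the proposition.

{\bf Step 3 (Sources that are selected unconditionally):} \quad Let $F$ be a set of present sources such that the event $i\in F$ depends only on $\xi_i$. Let $R$ be a monotone selection with $F\subseteq R$. Put $x_i=\Pr\{i\in F\}$, $x=\sum_ix_i$ and $g(x)=e^{-x}h(x)$. We show that
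\begin{equation}
\Pr\{|R|=1\}\le g(x)+4q .
\label{FreshBound}
\end{equation}

The event $F=\emptyset$ has probability $\Pi=\prod_i(1-x_i)\le e^{-x}$. Conditioned on this event, the sources are still independent, and each is present with probability at most $q$. Denote this conditional law by $\Pr^\circ$, and let $p_0$, $p_1$ be computed under it. Then $\Pr\{|R|=1,F=\emptyset\}=\Pi p_1$.

If $F=\{j\}$ and $|R|=1$, then $R(\xi^{(j)})=\emptyset$ by monotonicity. Therefore,
\[
\Pr\{|R|=1,F=\{j\}\}\le\frac{x_j\Pi}{1-x_j}\,{\Pr}^\circ\{R=\emptyset\mid j\mbox{ absent}\}\le\frac{x_j\Pi p_0}{(1-q)^2}.
\]
Adding these terms and using (\ref{Linear}), we obtain
\[
(1-q)^2\Pr\{|R|=1\}\le e^{-x}(xp_0+p_1)\le g(x)+2q,
\]
which implies (\ref{FreshBound}).

We also need the elementary bound
\begin{equation}
g(x)+\gamma x\le c\qquad\mbox{for }0\le x\le3 .
\label{Line}
\end{equation}
On $[0,1]$, the function $\ln g(x)=-x-\operatorname{arsinh}(1-x)$ is convex, and hence so is $g$. It suffices to check that $g(0)=c$ and $g(1)+\gamma<0.411<c$. On $[1,2]$, the function $xe^{-x}+\gamma x$ is concave. At $x=1.135$, its value is less than $0.4137$ and its derivative lies in $(-0.001,0)$. It is thus less than $0.4139<c$ on this interval. On $[2,3]$, it is convex, and its value at $3$ is less than $0.28$. This proves (\ref{Line}).

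{\bf Step 4 (Locating the first attempts):} \quad A protocol could waste the first attempts of all packets in a few overloaded slots. We therefore discount such slots. Call slot $t$ \emph{heavy} if $\Pr\{|R_t|\le1\}\le1/10$, and \emph{light} otherwise. This classification is deterministic. Let $H$ be the number of heavy slots, and let $Z$ be the expected number of deliveries in them. Clearly $Z\le H/10$.

For a light slot $t$, let $F_t$ be the set of present sources for which $t$ is the first light slot in the schedule. Put $y_t=E|F_t|$ and $d_t=E|F_t\setminus R_t|$. The sets $F_t$ are disjoint. A packet in $F_t\setminus R_t$ was delivered in a heavy slot. A packet delivered in a light slot belongs to some $F_t$. Hence
\begin{equation}
\sum_{t\ \mathrm{light}}d_t\le Z,\qquad\sum_{t\ \mathrm{light}}y_t\ge D-Z .
\label{Accounting}
\end{equation}

The set $R_t\cup F_t$ is a monotone selection, and it differs from $R_t$ with probability at most $d_t$. By (\ref{FreshBound}),
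\begin{equation}
\Pr\{|R_t|=1\}\le g(y_t)+4q+d_t .
\label{LightSlot}
\end{equation}
We next show that every light slot satisfies
\begin{equation}
g(y_t)+\gamma y_t\le c+d_t .
\label{LightLine}
\end{equation}
For $y_t\le3$, this follows from (\ref{Line}). Assume $y_t>3$, and let $N$ be the event $|R_t|\le1$, so that $\Pr\{N\}>1/10$. By independence of the sources, $E[e^{-|F_t|}]\le e^{-(1-1/e)y_t}$. Jensen's inequality gives
\[
e^{-E[\,|F_t|\,\mid N]}\le E\big[e^{-|F_t|}\,\big|\,N\big]\le10\,e^{-(1-1/e)y_t}.
\]
On the event $N$, we have $|F_t\setminus R_t|\ge|F_t|-1$. Therefore,
\[
10\,d_t\ge E\big[\,|F_t\setminus R_t|\,\big|\,N\big]\ge(1-1/e)y_t-\ln10-1 .
\]
It follows that $y_t\le16d_t+5.3$, and so $\gamma y_t\le d_t+0.23$. Since $g(y_t)\le3e^{-3}<0.15$, inequality (\ref{LightLine}) holds in this case too.

{\bf Step 5 (Summing over the slots):} \quad Combining (\ref{LightSlot}), (\ref{LightLine}) and (\ref{Accounting}), we get
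\begin{align*}
D&\le Z+\sum_{t\ \mathrm{light}}(c+4q+2d_t-\gamma y_t)\\
&\le(c+4q)(T-H)+3Z-\gamma(D-Z).
\end{align*}
Because $(3+\gamma)Z\le0.3043H\le cH$, we conclude that $(1+\gamma)D\le(c+4q)T$. This proves Proposition \ref{Proposition2}, and with it Theorem \ref{Theorem1}. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{Theorem2}}
\label{ProofTheorem2}

Given the common randomness, the first $t$ slots of any protocol form a frame design. They deliver at most $Ct$ packets on average, while $\lambda t$ packets arrive on average. This proves the second claim.

For the first claim, fix $\lambda<\lambda'<\lambda''<C$. We use only that the numbers of arrivals in different slots are i.i.d., with moment generating function at most $\exp(\lambda(e^\theta-1))$ for $\theta\ge0$. We also use McDiarmid's inequality \cite{McDiarmid89}: a function of $N$ independent variables that changes by at most $L$ when one variable is changed exceeds its mean by $u$ or more with probability at most $\exp(-2u^2/(NL^2))$.

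{\bf Step 1 (Clearing most of a batch):} \quad We show that, for every $\eta>0$, there exists $\kappa>0$ with the following property. For all large $n$, there is a random schedule over at most $n/\lambda''$ slots such that, if at most $n$ packets draw it independently, then more than $\eta n$ of them remain with probability at most $e^{-\kappa n}$.

Choose a design with $D(x)>\lambda''T$. Let $M=\sum_\sigma x_\sigma$, and choose $f$ with $\lambda''T<fM<D(x)$. Note that $0<f<1$. A \emph{round of size $N$} consists of $\lceil N/M\rceil$ frames. Each packet picks one frame uniformly, and picks schedule $\sigma$ within it with probability $x_\sigma/M$.

Suppose that exactly $N$ packets take part. As $N\to\infty$, the counts in one frame converge to those of the design, so the expected number of deliveries is $(D(x)/M+o(1))N$. The choice of one packet affects at most two frames, and hence at most $2T$ deliveries. By McDiarmid's inequality, at most $(1-f)N$ packets remain, except with a probability exponentially small in $N$. By Step 1 of Appendix \ref{ProofTheorem1}, the same holds if fewer packets take part.

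Now choose $J$ with $(1-f)^J\le\eta$, and run rounds of sizes $\lfloor(1-f)^jn\rfloor$ for $0\le j<J$. They occupy at most $Tn/(fM)+JT$ slots, which is at most $n/\lambda''$ for large $n$. A union bound over the rounds completes the step.

{\bf Step 2 (The protocol):} \quad Divide time into periods of $B$ slots, where $B$ is large, and let $n=\lceil\lambda'B\rceil$. Put
\[
\beta=\frac12\Big(1-\frac{\lambda'}{\lambda''}\Big),\qquad b=\frac{\beta}{1300},\qquad n_\ell=\Big(\frac32\Big)^{\ell}bB,\qquad W_\ell=\lceil400n_\ell\rceil .
\]
Apply Step 1 with $\eta=b/(200\lambda')$, so that $\eta n\le n_0/100$.

For $\ell,k\ge0$, the $k$th \emph{group of level $\ell$} consists of periods $k2^\ell,\dots,(k+1)2^\ell-1$. In each period, reserve for level $0$ the slots required by Step 1. For large $B$, at least $\beta B$ slots per period are left, and
\[
\sum_{\ell\ge1}2^{-\ell}W_\ell\le1200\,bB+1\le\beta B .
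\]
We can therefore reserve, successively for $\ell=1,2,\dots$, a set of $W_\ell$ still unused slots in every group of level $\ell$.

The packets that arrive during a group form a \emph{block} of the same level. The $k$th block of level $\ell$ is served in the slots reserved for that level in group $k+2$. At level $0$, its packets follow Step 1. At level $\ell\ge1$, each remaining packet picks one of the $W_\ell$ slots uniformly. The two halves of a block finish their service at level $\ell-1$ before group $k+2$ of level $\ell$ begins. All choices can be made when the packet arrives, so this is a protocol without listening.

{\bf Step 3 (The backlog):} \quad Let $X_\ell$ and $Y_\ell$ be the numbers of packets of a block of level $\ell$ that remain just before and just after its service. Then $Y_\ell\le X_\ell$. For $\ell\ge1$, $X_\ell$ is the sum of two independent copies of $Y_{\ell-1}$.

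Let $\ell\ge1$ and condition on a value $X_\ell\le n_\ell$. Each packet fails with probability at most $1/400$, and one choice changes $Y_\ell$ by at most $2$. McDiarmid's inequality shows that $Y_\ell>n_\ell/100$ has conditional probability at most $\exp(-10^{-5}n_\ell)$.

Choose $\theta>0$ with $\lambda(e^\theta-1)<\lambda'\theta$. Then choose $0<\theta_0\le\min\{\kappa,10^{-5}\}$ with $\lambda(e^\theta-1)\le\lambda'(\theta-\theta_0)$. These constants do not depend on $B$. Let $\theta_\ell=(4/5)^\ell\theta_0$. We claim that, for large $B$ and all $\ell$,
\begin{equation}
E[e^{\theta_\ell Y_\ell}]\le3e^{\theta_\ell n_\ell/100}.
\label{MGF}
\end{equation}
For $\ell=0$, Step 1 gives
\[
E[e^{\theta_0Y_0}]\le e^{\theta_0n_0/100}+e^{(\theta_0-\kappa)n}+e^{-(\theta-\theta_0)n}E[e^{\theta X_0}],
\]
and each of the last two terms is at most $1$. Assume that (\ref{MGF}) holds for $\ell-1$. Then
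\begin{equation}
E[e^{\theta_\ell X_\ell};X_\ell>n_\ell]\le e^{-\theta_{\ell-1}n_\ell/5}\cdot9e^{\theta_{\ell-1}n_{\ell-1}/50}=9e^{-0.28\,\theta_{\ell-1}n_{\ell-1}} .
\label{Overload}
\end{equation}
Since $\theta_\ell n_\ell=(6/5)^\ell\theta_0bB$, the right hand side is at most $1$ for all $\ell\ge1$ when $B$ is large. The event $\{X_\ell\le n_\ell,\ Y_\ell>n_\ell/100\}$ contributes at most $\exp((\theta_\ell-10^{-5})n_\ell)\le1$ to $E[e^{\theta_\ell Y_\ell}]$. The remaining event contributes at most $e^{\theta_\ell n_\ell/100}$. This proves (\ref{MGF}).

From (\ref{Overload}), we now obtain
\[
E[Y_\ell]\le\frac{E[X_\ell]}{400}+E[X_\ell;X_\ell>n_\ell]\le\frac{E[Y_{\ell-1}]}{200}+\frac{9}{\theta_\ell}e^{-0.28\,\theta_{\ell-1}n_{\ell-1}} .
\]
The last term is summable over $\ell$. Hence $\sum_\ell E[X_\ell]$ is finite, with a bound depending only on $\lambda$.

Call the $k$th block of a level \emph{open} during groups $k$, $k+1$ and $k+2$ of that level. At most three blocks of each level are open at any time. A waiting packet is counted in $X_\ell$ for the open block of lowest level that contains it. Therefore $E[Q(t)]\le3\sum_\ell E[X_\ell]$ for all $t$. \hfill$\blacksquare$

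\subsection{Proof of Theorem \ref{Theorem3}}
\label{ProofTheorem3}

Let $\lambda<C$. The total arrivals satisfy the assumptions used in Appendix \ref{ProofTheorem2}. Let every packet draw a schedule as described there. A user with several waiting packets scheduled in one slot transmits any one of them. Compare this system with the one in which every packet has its own user. By induction on time, a packet delivered in the latter system is delivered no later in the former. Indeed, if it is still waiting at its delivery slot, it is the only waiting packet scheduled in that slot. The first claim follows.

For the second claim, let $T=\lfloor\epsilon/(10\rho)\rfloor$ and $q=T\rho\le\epsilon/10$. We may assume $T\ge1$. Fix $t$, and condition on all private and common randomness and on the arrivals up to the end of slot $t$. Consider the window formed by the next $T$ slots.

Regard each user that is empty at time $t$ as a source. Its schedule is the set of slots of the window in which it would transmit if all its reports in the window were collision reports. The source is absent if this set is empty. The schedule is a function of the user's own arrivals in the window. The sources are thus independent, and each is present with probability at most $q$.

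In the actual system, each of these users follows its schedule until its first delivery. Its later transmissions, and those of the initially nonempty users, are added transmissions in the sense of Step 1 of Appendix \ref{ProofTheorem1}. By that step and Proposition \ref{Proposition2}, the expected number of initially empty users with a delivery in the window is at most $(\bar C+4q)T$.

User $i$ receives a packet in the window with probability at least $T\lambda_i(1-q/2)$. The total arrival rate of the initially nonempty users is at most $\rho Q(t)$. Since $\lambda\le1$, the expected number of initially empty users that receive a packet is at least $\lambda T-qT/2-qQ(t)$. Every such user without a delivery is backlogged at time $t+T$. Removing the conditioning, we obtain
\[
E[Q(t+T)]+E[Q(t)]\ge(\epsilon-4.5q)T\ge\epsilon T/2 .
\]
Averaging over $t$ yields (\ref{BacklogBound}). \hfill$\blacksquare$

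\subsection{Proof of Proposition \ref{Proposition1}}
\label{ProofProposition1}

Fix a slot $t$. Call a packet a \emph{candidate} if its schedule contains $t$, and condition on all other packets. The candidates form a Poisson configuration $\omega$. Let $R(\omega)\subseteq\omega$ be the set of candidates that transmit in slot $t$.

A first transmission always takes place. A second one takes place if and only if some other packet was transmitted together with the first. Before slot $t$, candidates make only first transmissions. By induction on the slot, each transmission up to slot $t$ either takes place regardless of the other candidates, or takes place exactly when $\omega$ contains another candidate with a schedule from a certain set. Consequently, $y\in R(\omega)$ if and only if $y\in R(\{y\})$, or $y\in R(\{y,z\})$ for some other $z\in\omega$.

For a configuration $\eta$ with $R(\eta)=\emptyset$, let $A(\eta)$ be the set of schedules for which an added candidate $y$ satisfies $R(\eta\cup\{y\})=\{y\}$. Let $a(\eta)=\sum_{\sigma\in A(\eta)}x_\sigma$.

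Suppose that $\omega$ is the disjoint union of $\eta$ and $Y$, where $R(\eta)=\emptyset$ and every packet of $Y$ has its schedule in $A(\eta)$. Then $Y\subseteq R(\omega)$ by monotonicity. No packet of $\eta$ lies in $R(\omega)$, because a pair containing it is contained either in $\eta$ or in $\eta\cup\{y\}$ for some $y\in Y$. Hence $Y=R(\omega)$, and $\omega$ has at most one such decomposition. It has one with $|Y|=1$ if and only if $|R(\omega)|=1$.

By the Mecke formula \cite{Last17}, the expected sum over the $k$-point subsets of a Poisson configuration is obtained by adding $k$ points to the configuration, integrating them against the intensity, and dividing by $k!$. The probability of a decomposition with $|Y|=k$ is therefore $E[a(\omega)^k;R(\omega)=\emptyset]/k!$. Summing over $k\ge0$ gives $E[e^{a(\omega)};R(\omega)=\emptyset]\le1$. Since $a\le e^{a-1}$,
\[
\Pr\{|R(\omega)|=1\}=E[a(\omega);R(\omega)=\emptyset]\le 1/e .
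\]
Averaging over the other packets completes the proof. \hfill$\blacksquare$

\end{document}
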